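\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Csp}{CSP}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sX}{\mathbb X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[The relational width of templates with quasi J\'onsson polymorphisms]{The relational width of $\omega$-categorical templates with quasi J\'onsson polymorphisms}
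\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the amount of local consistency needed to solve the Constraint Satisfaction Problem of an $\omega$-categorical model-complete core which has bounded strict width or, more generally, a chain of quasi J\'onsson polymorphisms. For $2\leq k<\ell$, such a template has relational width $(k,\ell)$ if, and only if, it has the same automorphism group as a homogeneous structure with relations of arity at most $k$ and bounds of size at most $\ell$. In particular, the bound on the relational width obtained by Nagy and Pinsker, and by Nagy, Pinsker, and Wrona, over neoliberal structures of finite duality holds for first-order expansions of every finitely bounded homogeneous model-complete core. We also show that for $k\geq 3$, their theorems on implicational simplicity need neither finite duality, nor $k$-homogeneity, nor the absence of algebraicity.
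\end{abstract}

\maketitle

\section{Introduction}

\subsection{CSPs, local consistency, and J\'onsson operations}

The \emph{Constraint Satisfaction Problem} $\Csp(\sA)$ of a relational structure $\sA$, its \emph{template}, asks whether a given conjunction of atomic formulas is satisfiable in $\sA$. A basic way to approach it is to list the admissible assignments for each constraint and each set of at most $\ell$ variables, and to prune these lists until they agree on all sets of at most $k$ variables. If every unsatisfiable instance is refuted in this way, then $\sA$ has \emph{relational width $(k,\ell)$}, and if this is the case for some $k,\ell$, then $\sA$ has \emph{bounded width}. The stronger property of \emph{bounded strict width}, due to Feder and Vardi~\cite{FV}, requires that after sufficient pruning every locally consistent partial assignment extends to a solution.

For finite templates, both properties are characterized by polymorphisms~\cite{FV,BK14}, and bounded width always implies relational width $(2,3)$~\cite{Barto}. An important step towards these results was the theorem of Barto and Kozik that a chain of \emph{J\'onsson polymorphisms} implies bounded width~\cite{BK09}.

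For $\omega$-categorical templates, bounded strict width is characterized by quasi near-unanimity polymorphisms~\cite{BD}, and these give rise to chains of \emph{quasi J\'onsson polymorphisms}. However, the level of consistency provided by this characterization grows with the arity of the polymorphism. Moreover, a chain of quasi J\'onsson polymorphisms comes with no evident algorithm at all.

\subsection{Relational width within the Bodirsky-Pinsker conjecture}

The dichotomy conjecture of Bodirsky and Pinsker concerns templates which are first-order definable in a finitely bounded homogeneous structure $\sB$; see~\cite{Book}. Write $b_{\sB}$ for the size of the bounds of $\sB$.

Extending work of Wrona~\cite{W20a,W20b}, Nagy and Pinsker~\cite{NP} considered first-order expansions $\sA$ of structures $\sB$ subject to two restrictions. Firstly, $\sB$ has \emph{finite duality}. Secondly, $\sB$ is \emph{$k$-neoliberal} for some $k\geq3$: its relations are the orbits of $k$-tuples of an oligomorphic group which is $(k-1)$-transitive and $k$-homogeneous and has no $k$-algebraicity. They proved that if $\sA$ has bounded strict width, then it is \emph{implicationally simple on injective instances}, and they deduced that it has relational width $(k,\max(k+1,b_\sB))$. Nagy, Pinsker, and Wrona~\cite{NPW} then obtained the same conclusions for $k\geq 2$ from a chain of quasi J\'onsson polymorphisms, under the same two restrictions on $\sB$.

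We remove both restrictions. In fact, in the presence of quasi J\'onsson polymorphisms the relational width can be read off the automorphism group.

\begin{theorem}\label{thm:main}
Let $\sA$ be an $\omega$-categorical model-complete core with a chain of quasi J\'onsson polymorphisms, and let $2\leq k<\ell$. The following are equivalent.
\begin{enumerate}
\item $\sA$ has relational width $(k,\ell)$.
\item $\Aut(\sA)=\Aut(\sB)$ for some $\ell$-bounded homogeneous structure $\sB$ with finitely many relations, each of arity at most $k$.
\end{enumerate}
\end{theorem}

The implication from (1) to (2) is easy and holds for all $\omega$-categorical model-complete cores. Thus the theorem says that the relational width is as small as the automorphism group permits.

\begin{corollary}\label{cor:main}
Let $k\geq 2$, and let $\sB$ be a finitely bounded homogeneous model-complete core whose relations have arity at most $k$. Let $\sA$ be a first-order expansion of $\sB$ which has bounded strict width or, more generally, a chain of quasi J\'onsson polymorphisms. Then $\sA$ has relational width $(k,\max(k+1,b_\sB))$. In particular, if its signature is finite, then $\Csp(\sA)$ is solvable in polynomial time.
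\end{corollary}

Every finitely bounded homogeneous structure becomes a model-complete core when we add $\neq$ and the complements of its relations. Hence ground structures with orders, equivalence relations, several orbits of elements, or algebraicity are all covered. So are all finite structures with constants, for which we recover the theorem of~\cite{BK09} with the bound $(2,3)$.

Implicational simplicity is not available in this generality (Example~\ref{ex:order}). In the range $k\geq3$ of~\cite{NP}, however, our method shows that transitivity alone is responsible for it.

\begin{theorem}\label{thm:simple}
Let $k\geq 3$, and let $\sA$ be an $\omega$-categorical model-complete core with a chain of quasi J\'onsson polymorphisms. If $\Aut(\sA)$ is $(k-1)$-transitive, then the $k$-ary injective implication graph of $\sA$ is acyclic, i.e., $\sA$ is implicationally simple on injective instances.
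\end{theorem}

The proofs in~\cite{NP,NPW} use finite duality to show that a long composition of relations contains many tuples. We replace this by a general \emph{mixing theorem} (Theorem~\ref{thm:mixing}). It says that a periodic composition of relations between tuples eventually retains only the information that is carried by single coordinates. The behaviour of single coordinates is controlled by $(2,3)$-minimality, and this allows us to reduce any locally consistent instance to one which prescribes a single orbit for every $k$-tuple of variables.

Our results do not settle the case of arbitrary first-order \emph{reducts} of finitely bounded homogeneous structures. Relational width and quasi J\'onsson chains are invariant under homomorphic equivalence. Theorem~\ref{thm:main} therefore shows that such a reduct with a quasi J\'onsson chain has bounded width exactly if its model-complete core has the automorphism group of a finitely bounded homogeneous structure. We do not know whether this is always so.

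\subsection{Related work}

The closest earlier result is that of~\cite{NPW}, which was preceded by Wrona's result on quasi directed J\'onsson operations over symmetric binary cores with free amalgamation~\cite{W24}. As explained in~\cite{NPW}, chains of quasi directed J\'onsson and of quasi Pixley operations yield quasi J\'onsson chains, and the tractability of templates with quasi Pixley chains is Problem~(35) in~\cite[Chapter~14]{Book}. Corollary~\ref{cor:main} solves this problem for first-order expansions of finitely bounded homogeneous model-complete cores. For the same class of templates, Dorochko and Wrona~\cite{DW} prove a dichotomy between first-order definability and L-hardness. Bounds on the relational width under assumptions on \emph{canonical} polymorphisms were obtained in~\cite{MNPW}; we make no assumption of this kind.

Several ingredients of our proof are known. Lemma~\ref{lem:jonsson} is J\'onsson's classical argument~\cite{Jonsson}, used in the manner of Barto and Kozik~\cite{BK09}. The treatment of closed patterns in $(2,3)$-minimal instances follows Barto~\cite{Barto}. Shrinking an instance along a sink of a graph of implications is the strategy of~\cite{BK09,BK14,W20b,NP}, and Lemma~\ref{lem:orbits} is essentially contained in~\cite{MNPW,NP}. The main new steps are Lemma~\ref{lem:idempotent} and Proposition~\ref{prop:primitive}.

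\section{Preliminaries}

\subsection{Structures and their automorphism groups}

All structures are relational and at most countable. We write $[n]$ for $\{1,\dots,n\}$. Binary relations are composed from left to right, and $R\subseteq S\times S'$ is \emph{subdirect} if its projections are $S$ and $S'$.

A structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits of $n$-tuples for every $n$; this includes finite structures. A permutation group is \emph{$k$-transitive} if it is transitive on injective $k$-tuples. A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism.

A structure $\sB$ is \emph{$\ell$-bounded} if a finite structure embeds into $\sB$ whenever all its substructures with at most $\ell$ elements do. It is \emph{finitely bounded} if its signature is finite and it is $\ell$-bounded for some $\ell$. The least such $\ell$ is $b_\sB$. A \emph{first-order expansion} of $\sB$ arises by adding relations which are first-order definable in $\sB$.

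A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, equalities included. An $\omega$-categorical structure is a \emph{model-complete core} if each of its endomorphisms agrees on every finite set with some automorphism. Every $\omega$-categorical structure is homomorphically equivalent to a model-complete core, and in a model-complete core every orbit of tuples is pp-definable~\cite{Cores}.

We call a relation \emph{definable over} a finite set $F\subseteq A$ if it is pp-definable in $\sA$ with parameters from $F$, and \emph{definable} if this holds for some finite $F$. The term \emph{pp-definable} will always mean without parameters. If $\sA$ is $\omega$-categorical, then
\begin{equation}\tag{Fin}\label{fin}
\text{for each finite $F$, only finitely many relations of each arity are definable over $F$.}
\end{equation}

\subsection{Instances, relational width, and implications}

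An \emph{instance} $\cI$ over $\sA$ consists of a finite set $V$ of variables and finitely many \emph{constraints}. A constraint is a pp-definable relation $C\subseteq A^U$, where the non-empty set $U\subseteq V$ is its \emph{scope}. A \emph{solution} is a map $V\to A$ whose restriction to the scope of each constraint belongs to that constraint. The instance is \emph{non-trivial} if no constraint is empty.

\begin{definition}
Let $1\leq k\leq \ell$. An instance is \emph{$(k,\ell)$-minimal} if every set of at most $\ell$ variables lies in the scope of a constraint, and if for every non-empty set $U$ of at most $k$ variables, all constraints whose scope contains $U$ have the same projection $S_U\subseteq A^U$. The structure $\sA$ has \emph{relational width $(k,\ell)$} if every non-trivial $(k,\ell)$-minimal instance over $\sA$ has a solution.
\end{definition}

For $\omega$-categorical $\sA$ of finite signature, an instance of $\Csp(\sA)$ can be turned in polynomial time into a $(k,\ell)$-minimal instance with the same solutions; see~\cite{MNPW}. Since we admit all pp-definable constraints, our upper bounds apply to every instance produced in this way.

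The \emph{$k$-ary injective implication graph} of $\sA$ from~\cite{NP} has as its vertices pairs $(S,D)$ of pp-definable $k$-ary relations with $\emptyset\neq D\subsetneq S$. An arc from $(S,D)$ to $(S',D')$ is witnessed by a pp-formula $\phi$ and injective $k$-tuples $\mathbf u,\mathbf v$ of its free variables with the following properties. The formula has more than $k$ free variables, each of them occurs in $\mathbf u$ or $\mathbf v$, and all satisfying assignments of $\phi$ are injective. Moreover, with $f$ ranging over these assignments,
\[
S=\{f(\mathbf u)\},\qquad S'=\{f(\mathbf v)\},\qquad D'=\{f(\mathbf v)\mid f(\mathbf u)\in D\}.
\]
Loops are discarded in~\cite{NP}. Our proof of Theorem~\ref{thm:simple} excludes them as well.

\subsection{Polymorphisms}

A \emph{polymorphism} of $\sA$ is a homomorphism from a finite power of $\sA$ to $\sA$.

\begin{definition}
Let $n$ be odd. Ternary operations $J_1,\dots,J_n$ on $A$ form a \emph{quasi J\'onsson chain} if for all $x,y\in A$,
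\begin{align*}
J_1(x,x,y)&=J_1(x,x,x), & J_n(x,y,y)&=J_n(y,y,y),\\
J_i(x,y,y)&=J_{i+1}(x,y,y)\ \text{ for odd } i<n, & J_i(x,x,y)&=J_{i+1}(x,x,y)\ \text{ for even } i<n,
\end{align*}
and $J_i(x,y,x)=J_i(x,x,x)$ for all $i\in[n]$.
\end{definition}

We need only one fact about strict width. By~\cite{BD}, an $\omega$-categorical structure of bounded strict width has a \emph{quasi near-unanimity} polymorphism, i.e., a polymorphism $f$ of some arity $m\geq 3$ with $f(y,x,\dots,x)=\dots=f(x,\dots,x,y)=f(x,\dots,x)$ for all $x,y$. Put $J_{2i-1}(x,y,z):=f(x,\dots,x,y,z,\dots,z)$ for $i\in[m]$, where $z$ occurs $i-1$ times, and $J_{2i}(x,y,z):=J_{2i-1}(x,z,z)$ for $i\in[m-1]$. This is a quasi J\'onsson chain.

If $\sA$ is a model-complete core, then a chain of quasi J\'onsson polymorphisms can be made idempotent on any given finite set $F$. Indeed, the endomorphism $x\mapsto J_i(x,x,x)$ does not depend on $i$ and agrees on $F$ with an automorphism, whose inverse we apply to the values of all $J_i$. The resulting operations preserve every relation definable over $F$.

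\section{Proof of the main results}

Throughout this section, $\sA$ is an $\omega$-categorical model-complete core with a chain of $n$ quasi J\'onsson polymorphisms.

\subsection{Definable equivalence relations}

The following lemma is the only place where the polymorphisms are used. A sequence $\beta_s,\dots,\beta_t$ of equivalence relations \emph{joins} $a$ and $b$ if both $(a,b)$ and $(b,a)$ belong to $\beta_s\circ\dots\circ\beta_t$.

\begin{lemma}\label{lem:jonsson}
Let $\alpha,\beta_1,\dots,\beta_N$ be definable equivalence relations on a definable relation $Q$, and let $(a,b)\in\alpha$. Suppose that $\beta_1,\dots,\beta_N$ can be cut into $n$ consecutive blocks each of which joins $a$ and $b$. Then there are $a=q^0,q^1,\dots,q^N=b$ in $Q$ with $(q^{t-1},q^t)\in\alpha\cap\beta_t$ for all $t\in[N]$.
\end{lemma}

\begin{proof}
Choose the chain idempotent on the entries of $a,b$ and on all parameters involved. For $q\in Q$, put $g_i(q):=J_i(a,q,b)\in Q$. The map $g_i$ preserves every $\beta_t$, and $g_i(q)$ is $\alpha$-equivalent to $J_i(a,q,a)=a$. So $g_i$ sends a path along the $i$-th block to a path along the same block inside the $\alpha$-class of $a$. We apply $g_i$ to a path from $a$ to $b$ if $i$ is odd, and to a path from $b$ to $a$ if $i$ is even. The resulting paths can be concatenated, since
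\[
a=g_1(a),\quad g_1(b)=g_2(b),\quad g_2(a)=g_3(a),\quad\dots,\quad g_n(b)=b.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:distributive}
The definable equivalence relations on a definable relation form a distributive lattice under intersection and the usual join. If $\beta,\gamma$ are definable over $F$, then so is $\beta\vee\gamma$.
\end{corollary}

\begin{proof}
By~\eqref{fin}, $\beta\vee\gamma$ is a finite power of $\beta\circ\gamma$. Lemma~\ref{lem:jonsson}, applied to a sufficiently long sequence $\beta,\gamma,\beta,\gamma,\dots$, gives $\alpha\cap(\beta\vee\gamma)\subseteq(\alpha\cap\beta)\vee(\alpha\cap\gamma)$.
\end{proof}

\subsection{Systems and threads}

\begin{definition}
A \emph{system} is a periodic sequence $\cP=(U_t,S_t,P_t)_{t\in\mathbb Z}$, where $U_t$ is a finite non-empty set, $S_t\subseteq A^{U_t}$ is non-empty and definable, and $P_t\subseteq S_t\times S_{t+1}$ is definable and subdirect. For $s<t$ we put $P_{s,t}:=P_s\circ\dots\circ P_{t-1}$. The system is \emph{primitive} if $P_{s,t}=S_s\times S_t$ for some $s<t$.

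Given non-empty sets $W_t\subseteq U_t$ which are periodic in $t$, possibly with a larger period, we obtain a new system by projecting $S_t$ onto $W_t$, and $P_t$ onto $W_t$ and $W_{t+1}$. It is called a \emph{projection} of $\cP$. A \emph{thread} is a projection in which every $W_t$ is a singleton $\{x_t\}$.
\end{definition}

By periodicity, all relations of a system and of its projections are definable over one finite set. By subdirectness and periodicity, in a primitive system there is $r$ such that $P_{s,t}=S_s\times S_t$ whenever $t-s\geq r$. In particular, a system of period $p$ is primitive if, and only if, some power of $P_{s,s+p}$ is full, regardless of the choice of $s$.

The \emph{graph} of $\cP$ has the vertices $(t,a)$ with $a\in S_t$, and an edge from $(t,a)$ to $(t+1,b)$ for each $(a,b)\in P_t$. We call $t$ the \emph{level} of $(t,a)$. A \emph{walk} over $[s,t]$ is a sequence $a=(a_s,\dots,a_t)$ with $(a_i,a_{i+1})\in P_i$ for $s\leq i<t$. Thus walks follow the direction of the edges. In contrast, the words \emph{connected} and \emph{component} ignore this direction.

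\begin{observation}\label{obs:kernels}
Let $Q$ be the definable relation consisting of all walks of $\cP$ over $[s,t]$, and let $\cP'$ be the projection given by sets $W_i$. Let $\beta_i$ be the equivalence relation on $Q$ of agreeing on $W_i$ at level $i$. For $a,b\in Q$ and $i,j\in[s,t]$, consider the vertices $(i,a_i|_{W_i})$ and $(j,b_j|_{W_j})$ of $\cP'$.
\begin{enumerate}
\item If $i<j$, then $\cP'$ has a walk from the first vertex to the second if, and only if, $(a,b)\in\beta_i\circ\dots\circ\beta_j$.
\item The two vertices are connected within the levels $[s,t]$ if, and only if, $(a,b)\in\beta_s\vee\dots\vee\beta_t$.
\end{enumerate}
\end{observation}

\begin{proof}
Every element of $Q$ projects to a walk of $\cP'$. By subdirectness, every edge of $\cP'$ within $[s,t]$ lies on the projection of an element of $Q$. Both statements follow.
\end{proof}

For a component $Z$ of the graph of $\cP$, put $Z_t:=\{a\mid (t,a)\in Z\}$. Let $\lambda_t$ be the equivalence relation on $S_t$ whose classes are the sets $Z_t$.

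\begin{lemma}\label{lem:components}
Each $\lambda_t$ is definable. For each component $Z$, the sequence $\cP|_Z:=(U_t,Z_t,P_t\cap(Z_t\times Z_{t+1}))_{t\in\mathbb Z}$ is a system.
\end{lemma}

\begin{proof}
Let $\cP$ have period $p$ and be definable over $F$. By Observation~\ref{obs:kernels}(2) and Corollary~\ref{cor:distributive}, being connected within the levels $[t-N,t+N]$ is a relation on $S_t$ which is definable over $F$. These relations increase with $N$, so by~\eqref{fin} one of them equals $\lambda_t$.

By subdirectness, $Z$ meets every level, $Z_{t+1}$ is the image of $Z_t$ under $P_t$, and $Z_t$ is the preimage of $Z_{t+1}$. Hence all $Z_t$ are definable over $F$ together with the entries of one element of $Z_0$. By~\eqref{fin}, $Z_{ip}=Z_{jp}$ for some $i<j$. It follows that $Z_t$ is periodic in $t$ with period $(j-i)p$.
\end{proof}

\begin{definition}
A system $\cP$ is \emph{mixing} if $\cP|_Z$ is primitive for every component $Z$.
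\end{definition}

Distributivity implies that components can be detected on threads.

\begin{lemma}\label{lem:connected}
Let $s<t$, $a\in S_s$, and $b\in S_t$. Suppose that in every thread $(x_i)_{i\in\mathbb Z}$ of $\cP$, the vertices $(s,a(x_s))$ and $(t,b(x_t))$ are connected within the levels $[s,t]$. Then $(s,a)$ and $(t,b)$ are connected in $\cP$.
\end{lemma}

\begin{proof}
Extend $a$ and $b$ to walks $\bar a,\bar b$ over $[s,t]$. Let $\beta_{i,x}$ relate two walks over $[s,t]$ if they agree in the coordinate $x\in U_i$ at level $i$. By Corollary~\ref{cor:distributive},
\[
\bigvee_{i=s}^t\ \bigcap_{x\in U_i}\beta_{i,x}\;=\bigcap_{(x_s,\dots,x_t)\in U_s\times\dots\times U_t}\ \bigvee_{i=s}^t\beta_{i,x_i}.
\]
Every sequence $(x_s,\dots,x_t)$ extends to a thread, so $(\bar a,\bar b)$ belongs to the right-hand side by Observation~\ref{obs:kernels}(2). The same observation, applied to the left-hand side, completes the proof.
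\end{proof}

\subsection{Idempotent relations}

A definable subdirect relation $R\subseteq S\times S$ can be regarded as a system of period~$1$. The next lemma is the central step of the proof.

\begin{lemma}\label{lem:idempotent}
Let $S\subseteq A^U$ be non-empty, and let $R\subseteq S\times S$ be definable and subdirect with $R\circ R=R$. Let $U=W_1\cup W_2$ with $W_1,W_2$ non-empty. If the projections of $R$ onto $W_1$ and onto $W_2$ are both primitive, then $R=S\times S$.
\end{lemma}

\begin{proof}
Choose $r$ such that the $r$-th powers of both projections are full, and put $N:=n(r+1)$. By Observation~\ref{obs:kernels}(1), the following holds for $j\in\{1,2\}$: the relations of agreeing on $W_j$ at $r+1$ consecutive levels join any two walks. Thus Lemma~\ref{lem:jonsson} applies to the corresponding relations at $N$ consecutive levels.

For $m\geq 0$, consider the following splicing property.
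\begin{itemize}
\item[$(\ast_m)$] If $a,b$ are walks over $[0,m+1]$ which agree on $W_1$ at the levels $1,\dots,m$, then there is a walk $c$ over $[0,m+1]$ with $c_0=a_0$ and $c_{m+1}=b_{m+1}$ which agrees with them on $W_1$ at the levels $1,\dots,m$.
\end{itemize}
As $R$ is subdirect, $(\ast_0)$ says that $R=S\times S$. We prove $(\ast_N)$ using the projection onto $W_2$, and then descend to $(\ast_0)$ using the projection onto $W_1$.

\smallskip
\emph{Proof of $(\ast_N)$.} On the walks over $[0,N+1]$, let $\alpha$ be agreement on $W_1$ at all levels $1,\dots,N$, and let $\beta_t$ be agreement on $W_2$ at level $t$, for $t\in[N]$. Lemma~\ref{lem:jonsson} yields walks $a=q^0,\dots,q^N=b$ in one $\alpha$-class such that $q^{t-1}$ and $q^t$ agree on $W_2$ at level $t$. Since $U=W_1\cup W_2$, we have $q^{t-1}_t=q^t_t$. Hence $c:=(q^0_0,q^1_1,\dots,q^N_N,q^N_{N+1})$ is a walk as required.

\smallskip
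\emph{Proof that $(\ast_{m+1})$ implies $(\ast_m)$.} Let $a,b$ be as in $(\ast_m)$. Since $R=R^{N+1}$, we can insert $N$ further entries before the last entry of each of them. This gives walks $\tilde a,\tilde b$ over $[0,m+N+1]$. On the walks over this interval, let $\alpha$ be agreement on $W_1$ at all levels $1,\dots,m$, and let $\beta_t$ be agreement on $W_1$ at level $m+t$, for $t\in[N]$. Lemma~\ref{lem:jonsson} yields walks $\tilde a=q^0,\dots,q^N=\tilde b$ with $(q^{t-1},q^t)\in\alpha\cap\beta_t$.

We show by induction on $t=0,\dots,N$ that there is a walk of the form
\[
(a_0,\,c_1,\dots,c_m,\,q^t_{m+t+1})\qquad\text{with } c_i|_{W_1}=a_i|_{W_1}\text{ for all } i\in[m].
\]
For $t=0$, take the first $m+2$ entries of $\tilde a$. Let $t\geq 1$, and let $c_1,\dots,c_m$ be the entries obtained for $t-1$. Then
\[
(a_0,\,c_1,\dots,c_m,\,q^{t-1}_{m+t},\,q^{t-1}_{m+t+1})\qquad\text{and}\qquad(q^t_0,\,q^t_1,\dots,q^t_m,\,q^t_{m+t},\,q^t_{m+t+1})
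\]
are walks, the second one because $R$ is transitive. They agree on $W_1$ in all $m+1$ inner entries, because $(q^{t-1},q^t)\in\beta_t$ and $q^t$ is $\alpha$-equivalent to $\tilde a$. Apply $(\ast_{m+1})$ to these two walks and delete the penultimate entry of the result. By transitivity, we obtain the desired walk for $t$.

Since $q^N_{m+N+1}=b_{m+1}$, the case $t=N$ is the conclusion of $(\ast_m)$.
\end{proof}

\subsection{From threads to systems}

\begin{proposition}\label{prop:primitive}
If all threads of a system $\cP$ are primitive, then so is $\cP$.
\end{proposition}

\begin{proof}
Let $\cP$ have period $p$, and suppose that it is not primitive. We first show that non-primitive projections can be shrunk at any prescribed level.

Let $\cP'$ be a non-primitive projection of $\cP$, given by sets $W_i$. Let $p'$ be a common period of $\cP$ and these sets, and suppose that $|W_t|\geq2$. By~\eqref{fin}, some power $R=P'_{t,t+ep'}$ of $P'_{t,t+p'}$ satisfies $R\circ R=R$. This relation is not full. Write $W_t$ as a union of two proper subsets. By Lemma~\ref{lem:idempotent}, the projection $R'$ of $R$ onto one of them, say $W$, is not primitive. Replace $W_i$ by $W$ for all $i\equiv t\pmod{ep'}$, and leave the other sets unchanged. The new projection of $\cP$ has period $ep'$, and its composite relation from level $t$ to level $t+ep'$ is $R'$. It is therefore not primitive.

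Starting with $\cP$ and repeating this step finitely often, we obtain for any given $M$ a non-primitive projection $\cP'$ in which $W_i=\{x_i\}$ is a singleton for all $0\leq i\leq Mp$. Colour each pair $0\leq i<j\leq M$ by the triple $(x_{ip},x_{jp},P'_{ip,jp})$. The first two entries lie in $U_0$, and the third is a binary relation on $A$ which is definable over the parameters of $\cP$. By~\eqref{fin}, the number of colours is bounded independently of $M$.

For large $M$, Ramsey's theorem yields $i<j<h$ such that all three pairs have the same colour. Then $x_{ip}=x_{jp}$, and $T:=P'_{ip,jp}$ satisfies $T\circ T=T$. Repeating $x_{ip},\dots,x_{jp-1}$ periodically gives a thread of $\cP$ whose composite relation over one period is $T$. This thread is primitive, so a power of $T$ is full, and hence so is $T$. Thus $\cP'$ is primitive, a contradiction.
\end{proof}

\begin{theorem}\label{thm:mixing}
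Let $\cP$ be a system of period $p$ all of whose threads are mixing. Then $\cP$ is mixing. Moreover, if $(s,a)$ and $(t,b)$ satisfy the hypothesis of Lemma~\ref{lem:connected}, then $\cP$ has a walk from $(s,a)$ to $(t+jp,b)$ for some $j\geq 0$.
\end{theorem}

\begin{proof}
Let $Z$ be a component. By Proposition~\ref{prop:primitive}, it suffices to show that each thread $(x_i)_{i\in\mathbb Z}$ of $\cP|_Z$ is primitive. The same sequence defines a thread $\cT$ of $\cP$, and $Z$ projects into a single component $Y$ of $\cT$. As $\cT$ is mixing, there is $r$ such that $\cT$ has a walk from each vertex of $Y$ to each vertex of $Y$ lying $r$ levels higher.

Put $N:=n(r+1)$. On the set of all walks of $\cP$ over $[1,N]$, let $\alpha$ be the relation of lying in the same component, which is definable by Lemma~\ref{lem:components}. Let $\beta_i$ be agreement in the coordinate $x_i$ at level $i$. Take any two walks $c,d$ over $[1,N]$ inside $Z$. By Observation~\ref{obs:kernels}(1), any $r+1$ consecutive relations $\beta_i$ join $c$ and $d$. Lemma~\ref{lem:jonsson} yields walks $c=q^0,\dots,q^N=d$, all inside $Z$, with $(q^{i-1},q^i)\in\beta_i$. Then $(q^1_1(x_1),\dots,q^N_N(x_N))$ is a walk from $c_1(x_1)$ to $d_N(x_N)$ in the thread of $\cP|_Z$. As $c,d$ were arbitrary, this thread is primitive.

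For the second statement, $(s,a)$ and $(t,b)$ lie in one component $Z$ by Lemma~\ref{lem:connected}. By Lemma~\ref{lem:components}, $b\in Z_{t+jp}$ for arbitrarily large $j$. It remains to use that $\cP|_Z$ is primitive.
\end{proof}

\subsection{Selecting orbits}

Let $2\leq k<\ell$, and let $\cI$ be a non-trivial $(k,\ell)$-minimal instance. For variables $x,y$, not necessarily distinct, put $S_{xy}:=\{(f(x),f(y))\mid f\in S_{\{x,y\}}\}$. Any three variables lie in the scope of a constraint, so $S_{xz}\subseteq S_{xy}\circ S_{yz}$. By induction,
\begin{equation}\label{eq:triangle}
S_{x_sx_t}\subseteq S_{x_sx_{s+1}}\circ\dots\circ S_{x_{t-1}x_t}\qquad\text{for all variables }x_s,\dots,x_t\text{ with }s<t.
\end{equation}

Consider periodic sequences of constraints $C_t$ and of non-empty sets $U_t$ of at most $k$ variables, such that the scope of $C_t$ contains $U_t\cup U_{t+1}$. They define a system with
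\[
S_t:=S_{U_t},\qquad P_t:=\{(f|_{U_t},f|_{U_{t+1}})\mid f\in C_t\}.
\]
We call it a \emph{system of $\cI$}.

\begin{lemma}\label{lem:instance}
Let $\cP$ be a system of $\cI$ of period $p$, and let $t>0$. Let $C$ be any constraint whose scope contains $U_0\cup U_t$, and let $f\in C$. Then $\cP$ has a walk from $(0,f|_{U_0})$ to $(t+jp,f|_{U_t})$ for some $j\geq 0$.
\end{lemma}

\begin{proof}
Consider a thread $(x_i)_{i\in\mathbb Z}$, where the sequence $(x_i)$ has period $q$. Its relations are $T_i=S_{x_ix_{i+1}}$, so~\eqref{eq:triangle} says that $S_{x_ix_j}\subseteq T_{i,j}$ for all $i<j$. In particular, $(f(x_0),f(x_t))\in T_{0,t}$, which gives the hypothesis of Lemma~\ref{lem:connected}. By Theorem~\ref{thm:mixing}, it remains to show that the thread is mixing.

The relation $T:=T_{0,q}$ contains $S_{x_0x_0}$, i.e., it is reflexive. By~\eqref{fin}, it has a largest power $T^e$. If there is an edge from $(i,c)$ to $(i+1,d)$, then
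\[
(d,c)\in S_{x_{i+1}x_i}=S_{x_{i+1}x_{i+2q}}\subseteq T_{i+1,i+2q}.
\]
So the backward traversal of an edge can be replaced by a forward walk, at the cost of shifting the level by $2q$. Consequently, if $(0,c)$ and $(0,d)$ are connected, then $(c,d)$ belongs to a power of $T$, and hence to $T^e$. For every component $Y$ we have $Y_{eq}=Y_0$ by the reflexivity of $T$. Therefore $Y_0\times Y_{eq}\subseteq T_{0,eq}$, as required.
\end{proof}

The next proposition needs neither homogeneity nor finite boundedness.

\begin{proposition}\label{prop:select}
Let $2\leq k<\ell$. The constraints of any non-trivial $(k,\ell)$-minimal instance over $\sA$ can be replaced by subsets in such a way that the resulting instance is non-trivial and $(k,\ell)$-minimal, and each of its projections $S_U$ with $1\leq|U|\leq k$ is a single orbit of $\Aut(\sA)$.
\end{proposition}

\begin{proof}
Define a finite digraph as follows. Its vertices are the pairs $(U,D)$, where $U$ is a non-empty set of at most $k$ variables and $D$ is pp-definable with $\emptyset\neq D\subsetneq S_U$. There is an arc from $(U,D)$ to $(U',D')$ if
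\[
D'=\{f|_{U'}\mid f\in C,\ f|_U\in D\}
\]
for some constraint $C$ whose scope contains $U\cup U'$. Note that every vertex has a loop.

Orbits are pp-definable, so we are done if there are no vertices. Otherwise, let $\Sigma$ be a strongly connected component which no arc leaves.

\begin{claim}\label{claim:sink}
Let $(U,D),(U',D')\in\Sigma$, and let $C$ be a constraint whose scope contains $U\cup U'$. Then for all $f\in C$, we have $f|_U\in D$ if, and only if, $f|_{U'}\in D'$.
\end{claim}

To see this, take a closed directed walk of length $p\geq1$ through both vertices and repeat it periodically. We obtain vertices $(U_i,D_i)$ for $i\in\mathbb Z$, with $(U_0,D_0)=(U,D)$ and $(U_t,D_t)=(U',D')$ for some $t>0$. Constraints witnessing the arcs define a system of $\cI$ in which $D_{i+1}$ is the image of $D_i$ under $P_i$. If $f|_U\in D$, then the walk provided by Lemma~\ref{lem:instance} shows that $f|_{U'}\in D_{t+jp}=D'$. The converse is symmetric, and the claim follows.

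\smallskip
Taking $U=U'$ in the claim, we see that for each $U$ there is at most one $D$ with $(U,D)\in\Sigma$. If the scope of a constraint $C$ contains $U$ for some $(U,D)\in\Sigma$, put $C':=\{f\in C\mid f|_U\in D\}$. By the claim, $C'$ does not depend on the choice of $(U,D)$. For all other constraints put $C':=C$. Each $C'$ is non-empty and pp-definable.

Let $W$ be a non-empty set of at most $k$ variables in the scope of $C$. If $(W,E)\in\Sigma$ for some $E$, then the projection of $C'$ onto $W$ is $E$. Otherwise it is $S_W$. Indeed, if it were a proper subset $E$ of $S_W$, then $C'\neq C$, and $C$ would witness an arc from a vertex of $\Sigma$ to $(W,E)\notin\Sigma$. In both cases, the projection does not depend on $C$.

The new instance is therefore non-trivial and $(k,\ell)$-minimal, and at least one of the sets $S_U$ has become smaller. By~\eqref{fin}, after finitely many repetitions the digraph has no vertices.
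\end{proof}

\begin{lemma}\label{lem:orbits}
Let $2\leq k<\ell$, and let $\sB$ be as in item~(2) of Theorem~\ref{thm:main}. A non-trivial $(k,\ell)$-minimal instance over $\sA$ in which each $S_U$ with $1\leq |U|\leq k$ is a single orbit has a solution.
\end{lemma}

\begin{proof}
For variables $x,y$, write $x\sim y$ if $S_{xy}$ consists of constant pairs. Otherwise, $S_{xy}$ contains no constant pair, since it is an orbit. By~\eqref{eq:triangle}, $\sim$ is an equivalence relation on the set $V$ of variables.

Define a structure $\sX$ on $V/{\sim}$ in the signature of $\sB$. A relation $R$ holds on the classes of $x_1,\dots,x_r$ if $(f(x_1),\dots,f(x_r))\in R^\sB$ for some, equivalently all, $f\in S_{\{x_1,\dots,x_r\}}$. This does not depend on the representatives: we may exchange them one at a time, and any $k+1$ variables lie in the scope of a constraint.

By construction, each element of a constraint with scope $U$ induces an embedding into $\sB$ of the substructure of $\sX$ on the classes meeting $U$. Hence all substructures of $\sX$ with at most $\ell$ elements embed into $\sB$, and so does $\sX$. Let $g\colon V\to A$ be the map induced by such an embedding. For a constraint $C$ with scope $U$ and any $f\in C$, the maps $f$ and $g|_U$ induce embeddings of the same structure. By homogeneity, they lie in the same orbit of $\Aut(\sB)=\Aut(\sA)$, so $g|_U\in C$.
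\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:select} and Lemma~\ref{lem:orbits} show that (2) implies (1).

Assume (1), and let $\sB$ be the structure on $A$ whose relations are the orbits of $k$-tuples of $\Aut(\sA)$. Suppose that $a_i\mapsto b_i$, for $i\in[m]$, is an isomorphism between finite substructures of $\sB$. Impose on variables $x_1,\dots,x_m$ two constraints, namely the orbits of $(a_1,\dots,a_m)$ and of $(b_1,\dots,b_m)$ under $\Aut(\sA)$. This instance is non-trivial and $(k,\ell)$-minimal. It thus has a solution, so the two orbits coincide. Hence every isomorphism between finite substructures of $\sB$ extends to an automorphism of $\sA$. It follows that $\sB$ is homogeneous and that $\Aut(\sB)=\Aut(\sA)$.

Now let $\sX$ be a finite structure all of whose substructures with at most $\ell$ elements embed into $\sB$. For each non-empty $U\subseteq X$ with $|U|\leq\ell$, let $C_U$ be the set of embeddings of the substructure on $U$ into $\sB$. This is an orbit, and its projection onto a non-empty $W\subseteq U$ is $C_W$. So the constraints $C_U$ form a non-trivial $(k,\ell)$-minimal instance. Since $\ell\geq k\geq 2$, any solution is an embedding of $\sX$ into $\sB$. Thus $\sB$ is $\ell$-bounded.
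\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $\Aut(\sA)=\Aut(\sB)$, and every endomorphism of $\sA$ is an endomorphism of $\sB$. So $\sA$ is an $\omega$-categorical model-complete core, and in both cases it has a chain of quasi J\'onsson polymorphisms. Apply Theorem~\ref{thm:main} with $\ell=\max(k+1,b_\sB)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}

\begin{proof}
Suppose that the graph has a closed directed walk of length $p\geq 1$. Repeating it periodically, we obtain vertices $(S_t,D_t)$ and witnesses $\phi_t,\mathbf u^t,\mathbf v^t$ for the arcs, for all $t\in\mathbb Z$. Let $P_t$ consist of the pairs $(f(\mathbf u^t),f(\mathbf v^t))$, where $f$ satisfies $\phi_t$. This defines a system with $U_t=[k]$ in which $D_{t+1}$ is the image of $D_t$ under $P_t$. Note that $|A|>k\geq 3$, since $\phi_0$ has an injective satisfying assignment.

The group $\Aut(\sA)$ is $2$-transitive. Hence the projection of $P_t$ onto a pair $(i,j)$ of coordinates is the equality relation on $A$ if $u^t_i=v^t_j$, and it is $\neq$ otherwise. A thread consisting of equalities is mixing. Any other thread contains $\neq$ infinitely often, and is primitive because ${\neq}\circ{\neq}=A^2$. So Theorem~\ref{thm:mixing} applies.

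Pick $a\in D_0$ and $b\in S_1\setminus D_1$; both tuples are injective. Since $\phi_0$ has more than $k$ free variables, $\mathbf u^0$ and $\mathbf v^0$ share at most $k-1$ variables. By $(k-1)$-transitivity, we may replace $b$ by another tuple in its orbit so that $b_j=a_i$ whenever $u^0_i=v^0_j$. Moreover, the bipartite graph given by $\neq$ between two copies of $A$ is connected. Thus $(0,a)$ and $(1,b)$ satisfy the hypothesis of Lemma~\ref{lem:connected}. By Theorem~\ref{thm:mixing}, there is a walk from $(0,a)$ to $(1+mp,b)$ for some $m\geq0$. Therefore $b\in D_{1+mp}=D_1$, a contradiction.
\end{proof}

\section{The role of the assumptions}

We conclude with examples showing that the remaining hypotheses are needed.

\begin{example}\label{ex:order}
Theorem~\ref{thm:simple} fails for $k=2$. The model-complete core $(\mathbb Q;<,\neq)$ is transitive and has bounded strict width~\cite{Koubarakis}. The formula $x<y\wedge z\neq x\wedge z\neq y$ witnesses an arc from $(\neq,<)$ to $(\neq,>)$ with the tuples $(z,x)$ and $(y,z)$. It witnesses the opposite arc with the tuples $(x,z)$ and $(z,y)$. Corollary~\ref{cor:main} nevertheless gives relational width $(2,3)$ for this structure and for all its first-order expansions with a quasi J\'onsson chain.
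\end{example}

\begin{example}
Both inequalities in $2\leq k<\ell$ are needed in Theorem~\ref{thm:main}. The structure $(\{0,1\};\{0\},\{1\})$ is unary, homogeneous, and $2$-bounded, and its expansion by $\neq$ has a majority polymorphism. A triangle of disequalities is an unsatisfiable $(2,2)$-minimal instance. After adding a full ternary constraint, it is $(1,\ell)$-minimal for every $\ell$.
\end{example}

\begin{example}
The J\'onsson chain cannot be replaced by weak near-unanimity polymorphisms of all arities $\geq 3$, which characterize bounded width for finite templates. The expansion of $(\mathbb Q;<)$ by the relation $x>y\vee x>z$ is preserved by the minimum operations of all arities, but it does not have bounded width~\cite{BodKara}.
\end{example}

Finally, a quasi J\'onsson chain does not by itself imply bounded width, even in a finite binary signature. So finite boundedness cannot be omitted from Corollary~\ref{cor:main}.

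\begin{proposition}
There is a homogeneous model-complete core with two binary relations which has a chain of quasi J\'onsson polymorphisms but does not have bounded width.
\end{proposition}

\begin{proof}
By Henson~\cite{Henson}, there is an infinite set $\mathcal F$ of finite tournaments with at least three vertices, none of which embeds into another. Moreover, there is a countable homogeneous oriented graph $(B;E)$ which embeds exactly those countable oriented graphs that embed no member of $\mathcal F$. Let $N$ hold on the pairs of distinct non-adjacent vertices. All endomorphisms of $\sB:=(B;E,N)$ are embeddings, so $\sB$ is a model-complete core.

Given $k\leq \ell$, take a member of $\mathcal F$ with more than $\ell$ vertices. All its proper substructures embed into $\sB$. As in the proof of Theorem~\ref{thm:main}, it yields a non-trivial $(k,\ell)$-minimal instance without a solution.

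We construct a chain of length $5$ by the usual free construction. Think of $(i,x,y,z)\in[5]\times B^3$ as the expression $J_i(x,y,z)$, and call $i$ its \emph{index}. Let $X$ be the quotient of $[5]\times B^3$ by the quasi J\'onsson identities. For each $x\in B$ there is a \emph{diagonal} class $[x]$, consisting of all $(i,x,y,x)$, $(1,x,x,y)$, and $(5,y,x,x)$. Every other class contains a single triple, which occurs with one index or with two consecutive indices. Let $E$, respectively $N$, hold on two classes if they have representatives with the same index whose triples are related coordinatewise by $E$, respectively $N$.

Let $Y\subseteq X$ be such that any two distinct elements of $Y$ are related by $E$, $E^{-1}$, or $N$. Any two non-diagonal classes in $Y$ share an index. So one of the indices $1$ and $5$ occurs in no non-diagonal class in $Y$. Suppose that this index is $5$. Send each $[x]\in Y$ to $x$, and each other class in $Y$ to the first entry of its triple. This is a homomorphism from $(Y;E,N)$ to $\sB$: for a relation witnessed with an index below $5$ the images are the first entries of the witnesses, and for a relation witnessed with index $5$ both classes are diagonal and the images are the last entries. If the missing index is $1$, we argue symmetrically using last entries.

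It follows that $(X;E)$ is an oriented graph which embeds no member of $\mathcal F$, and that $N$ holds only on distinct non-adjacent classes. Any embedding of $(X;E)$ into $(B;E)$ therefore preserves $N$. Composing it with the quotient map gives the required polymorphisms $J_1,\dots,J_5$.
\end{proof}

\end{document}
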